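# THE EXACT LARGE $N$ SPECTRUM OF SUPER-CALOGERO MODELS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We determine when the continuum description of the super-Calogero model gives its true large $N$ spectrum. The superpotential is any confining polynomial and the repulsive coupling is arbitrary.

Suppose that the vacuum density has the one-cut form $\pi^{-1}M(x)\sqrt{(x-a)(b-x)}$, where the polynomial $M$ has no real zero. We prove that every energy level, in every fermion sector, converges at rate $1/N$ to the corresponding level of a free boson and fermion, with the correct multiplicity. No other states survive. The free fields are massless up to corrections exponentially small in the mode number. In all remaining cases we prove that the energy gap closes.

The same condition is therefore necessary and sufficient for the associated $\beta$-ensemble to satisfy a Poincaré inequality uniformly in $N$. We show that it also characterises the uniform logarithmic Sobolev inequality. Convexity is never assumed.

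## 1. INTRODUCTION

The eigenvalue sector of the Marinari–Parisi matrix model [2] is a super-Calogero system. Van Tonder [1] related it to the supersymmetric collective field theory of [3] and expanded that theory about a classical vacuum. He found a supersymmetric quadratic spectrum, showed it to be massless for superpotentials of degree at most three, and expected an effective mass for higher degree. That the continuum approximation becomes exact as $N\to\infty$ was assumed.

For a harmonic superpotential this can be checked against the exact solution [4]. For other superpotentials, which are the ones of interest in string theory [5], the rigorous results known to us concern the bosonic sector, whose Hamiltonian generates Dyson's Brownian motion. Lambert, Ledoux and Webb [6] constructed approximate eigenfunctions in the one-cut regime, and Unterberger [7] obtained the limiting Gaussian fluctuation process. Such results exhibit some of the levels but do not exclude others. Others can indeed occur, since a single eigenvalue may become trapped away from the rest [2].

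A gap uniform in $N$ and a logarithmic Sobolev inequality were proved by Chafaï and Lehec [8] for uniformly convex potentials. For the double well $x^4/4+cx^2/2$, the $N=\infty$ evolution is known to converge when $c\ge-2$ [9], with exponential rates for small $|c|$ and restricted initial data [10]. Recent uniform inequalities beyond convexity treat the planar Ginibre gas [11] or the mean-field scaling [12], which here would mean a coupling of order $1/N$.

The purpose of this paper is to settle the question at fixed coupling, for all confining polynomials and all fermion numbers. We borrow the one-particle modes from [6], the idea of bounding the bosonic spectrum through the one-fermion sector from Witten and Helffer–Sjöstrand [13], and a barrier function from [14]. The new steps are a uniqueness proof for the classical vacuum, a bounded Lyapunov function that controls individual eigenvalues, and a completeness argument based on supersymmetry.

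Chapter 2 defines the model and states the results. Chapter 3 constructs the Fock states at finite $N$. Chapter 4 shows that all states of bounded energy concentrate near the vacuum, and chapter 5 deduces that the Fock states are complete. Chapter 6 proves the converse, and chapter 7 contains our conclusions.

## 2. THE SUPERSYMMETRIC MODEL

### 2.1 The super-Calogero model

Let $v=w'$ be a real polynomial of odd degree $d\ge3$ with positive leading coefficient. (The case $d=1$ is the solved harmonic model.) Fix $K\ge 0$ with $v'\ge-K$, and a coupling $\beta>0$. Put

$$U=\sum_i w(x_i)-\frac1N\sum_{i<j}\log|x_i-x_j|,\qquad \hbar=\frac1{\beta N},\qquad dP=Z^{-1}e^{-U/\hbar}d^Nx .$$

The superpotential is $W=U/2\hbar$, and $\beta=2$ gives the rescaled matrix model of [1].

We divide wave functions by $e^{-W}$. A state is then a function $\omega\in L^2(P)$ with values in the Fock space $\Lambda\mathbb R^N$ of the fermions $\psi_i^\dagger$. It is invariant under simultaneous permutations of the $x_i$ and $\psi_i^\dagger$. The supercharges and Hamiltonian are

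$$Q=\sqrt\hbar\sum_i\psi_i^\dagger\partial_i,\qquad Q^\dagger=\sqrt\hbar\sum_i\psi_i\left(-\partial_i+\hbar^{-1}\partial_iU\right),$$

$$H=\{Q,Q^\dagger\}=\mathcal L+\hat A,\qquad \mathcal L=-\hbar\Delta+\nabla U\cdot\nabla,\qquad \hat A=\sum_{ij}A_{ij}\psi_i^\dagger\psi_j .$$

Here $A$ is the Hessian of $U$:

$$y\cdot Ay=\sum_iv'(x_i)y_i^2+\frac1N\sum_{i<j}\frac{(y_i-y_j)^2}{(x_i-x_j)^2}\ \ge-K|y|^2. \tag{2.1}$$

We define these operators first on smooth invariant states of compact support. Invariance makes $(\psi_i-\psi_j)\omega$ vanish at $x_i=x_j$, so $Q^\dagger$ preserves smoothness. The density of $P$ has a locally integrable gradient, so we may integrate by parts. With $D=Q+Q^\dagger$ the energy is

$$\mathcal E(\omega)=\|D\omega\|^2=\hbar\|\nabla\omega\|^2+\langle\omega,\hat A\omega\rangle. \tag{2.2}$$

The operator $D$ is essentially self-adjoint on this domain. For $w=x^2/2$ it preserves the finite-dimensional spaces of invariant polynomials of bounded degree in $(x,\psi^\dagger)$. Their union is dense, and radial cutoffs give the claim in that case. For general $w$, a change of the smooth part of the weight turns $D$ into the harmonic operator plus a polynomial matrix. Hence compactly supported elements of $\mathrm{Dom}\,D^*$ lie in $\mathrm{Dom}\,\bar D$. They are dense in the graph norm, because the commutator of $D$ with a cutoff at radius $R$ is $O(1/R)$.

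We take $H=\bar D^2$. Equation (2.2) extends to its form domain, and smooth states with polynomially bounded derivatives lie in its domain. The only bosonic zero mode is the constant. We write $\gamma_N$ for the bottom of the remaining spectrum of $\mathcal L$.

### 2.2 The vacuum density

We use the notation

$$\nu=\frac1N\sum_i\delta_{x_i},\qquad m_k=\int|x|^kd\nu,\qquad f[x,y]=\frac{f(x)-f(y)}{x-y},\qquad \tilde\rho(x)=\mathrm{PV}\!\int\frac{\rho(y)\,dy}{x-y}.$$

The vacuum $\phi_0$ is the probability density minimising $\int w\phi-\frac12\iint\log|x-y|\,\phi\phi$. Let $G_0(z)=\int\phi_0(y)\,dy/(z-y)$ and $\sigma=N(\nu-\phi_0)$, and write $\sigma(h)=\int h\,d\sigma$. We need three published facts.

**(F1)** [15] The density $\phi_0$ is Hölder continuous and supported on finitely many compact intervals. For a suitable constant, $\zeta(x)=w(x)-\int\log|x-y|\,\phi_0(y)\,dy-\text{const}$ is nonnegative and vanishes on the support. In particular $\tilde\phi_0=v$ there.

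If the support is one interval $[a,b]$, then $M=(v-G_0)/\sqrt{(z-a)(z-b)}$ has no jump across it. It is therefore a polynomial, of degree $d-1$, and

$$\phi_0=\frac M\pi\sqrt{(x-a)(b-x)}\ \text{ on }[a,b],\qquad \zeta'=\pm M\sqrt{(x-a)(x-b)}\ \text{ outside}, \tag{2.3}$$

with the plus sign on the right.

**(F2)** [16] Outside an event of $P$-probability $O(e^{-cN^2})$, the measure $\nu$ lies in any prescribed weak neighbourhood of $\phi_0$ and $m_2$ is bounded by a constant.

**(F3)** [17] Suppose that the support is $[a,b]$, that $M>0$ on it and that $\zeta>0$ off it. Then $\mathbb E\,e^{\sigma(h)}$ is bounded in $N$ for each $h\in C_c^\infty$. Moreover, all $x_i$ lie in any prescribed neighbourhood of $[a,b]$ with probability $1-O(e^{-cN})$.

We call the vacuum **stable** if its support is one interval and $M>0$ *on the whole real line*. This is stronger than the hypothesis of (F3). A condition of this kind already occurs, as a technical assumption, in Johansson's work [17].

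### 2.3 The quadratic spectrum

For a one-cut vacuum, define $\Xi u=vu-\int u[\,\cdot\,,y]\,\phi_0(y)\,dy$ and $\mathcal Au=(\Xi u)'$. On $(a,b)$, the relation $\tilde\phi_0=v$ gives

$$\mathcal Au=\frac d{dx}\,\mathrm{PV}\!\int\frac{u(y)\phi_0(y)}{x-y}\,dy=v'u+\mathrm{PV}\!\int\frac{u(x)-u(y)}{(x-y)^2}\,\phi_0(y)\,dy. \tag{2.4}$$

This is the quadratic kernel of [1], acting on $\psi=\sqrt{\phi_0}\,u$.

Put $x=\frac{a+b}2+r\cos\theta$ with $r=\frac{b-a}2$, and $\eta=Mu\sin\theta$. The classical identity $\mathrm{PV}\int_a^b\sin n\theta(y)\,dy/(x-y)=\pi\cos n\theta(x)$ yields

$$\mathcal Au=\frac{|\partial_\theta|\eta}{\sin\theta},\qquad \int u^2\phi_0=\frac{r^2}\pi\int_0^\pi\frac{\eta^2}M\,d\theta,\qquad \int u\,\mathcal Au\,\phi_0=\frac{r^2}\pi\int_0^\pi\eta\,|\partial_\theta|\eta\,d\theta, \tag{2.5}$$

where $|\partial_\theta|\sin n\theta=n\sin n\theta$.

Now let the vacuum be stable. Taking $\eta=\sin\theta$ gives

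$$\mathcal A(1/M)=1. \tag{2.6}$$

The eigenvalue problem for $\mathcal A$ is $M|\partial_\theta|\eta=\lambda\eta$ with $\eta$ odd. By (2.5), $L^2(\phi_0)$ has an orthonormal eigenbasis $u_n$, $n\ge1$, whose eigenvalues satisfy $n\min_{[a,b]}M\le\lambda_n\le n\max_{[a,b]}M$.

This is a weighted Steklov problem, and we adapt the usual method for its asymptotics [18]. Let $\Pi$ project on positive frequencies and put $\eta_+=\Pi\eta$. Then

$$-iM\eta_+'-\lambda\eta_+=[M,\Pi]\,|\partial_\theta|\eta .$$

The right side is a trigonometric polynomial of degree less than $d$. It depends only on the modes of $\eta$ below $d$, so its coefficients are bounded by $C\|\eta_+\|$. This differential equation shows that $\eta$ is analytic. Hence $u_n$ is analytic near $[a,b]$, and $(\Xi u_n)'=\lambda_nu_n$ holds in a neighbourhood of that interval.

Next use the variable $\tau=\int d\theta/M$. Its period is $2L/\pi$, where $L=\int_a^b dx/\phi_0$ is the time of flight. The Fourier coefficients in $\tau$ of the right side are at most $Ce^{-c|k|}\|\eta_+\|$, so Parseval's identity gives

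$$1\le C\sum_{k\in\mathbb Z}\frac{e^{-2c|k|}}{(\lambda-k\pi^2/L)^2}.$$

The terms with $k\pi^2/L\le\lambda/2$ contribute $O(\lambda^{-2})$. A large eigenvalue is therefore exponentially close to a multiple of $\pi^2/L$. To identify the multiple, replace $M$ by $1-s+sM$ with $0\le s\le1$. The estimates are uniform in $s$, the eigenvalues and the period are continuous in $s$, and $\lambda_n=n$ at $s=0$. Consequently

$$\lambda_n=\frac{n\pi^2}L+O(e^{-cn}). \tag{2.7}$$

A mass term would give a correction of order $1/n$. Thus the nonlocal term found in [1] for higher degree does not act as a mass.

### 2.4 Statement of results

Let $E_k^{(p)}(N)$, $k=1,2,\dots$, be the min–max levels of $H$ with $p$ fermions. Let $E^{(p)}_k$ be the numbers

$$\sum_n\lambda_n(k_n+l_n),\qquad k_n\in\{0,1,2,\dots\},\quad l_n\in\{0,1\},\quad \sum_nl_n=p, \tag{2.8}$$

listed in increasing order with multiplicity. We shall prove the following for every $\beta>0$.

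**(A)** *If the vacuum is stable, then for each fixed $p,k$ and all large $N$, the level $E_k^{(p)}(N)$ is an eigenvalue and*

$$E_k^{(p)}(N)=E_k^{(p)}+O(1/N).$$

*In particular $\gamma_N=\lambda_1+O(1/N)$.*

**(B)** *If the vacuum is stable, there is a constant $C$ such that, for all large $N$ and all symmetric $f$ of finite energy with $\int f^2dP=1$,*

$$\int f^2\log f^2\,dP\le \frac CN\int|\nabla f|^2dP .$$

**(C)** *If the vacuum is not stable, then $\gamma_N\to0$.*

The inequality in (B) implies a uniform gap. Stability is therefore equivalent both to a uniform gap and to a uniform logarithmic Sobolev inequality. It is assumed throughout chapters 3 to 5.

## 3. PERTURBATION THEORY

We now realise the Fock states as approximate eigenstates at finite $N$, extending the construction of [6] to products and to fermions.

Choose $f_n\in C_c^\infty$ with $f_n'=u_n$ near $[a,b]$, and extend $u_n$ to the line as $f_n'$. Symmetrising the pair force and substituting $\nu=\phi_0+\sigma/N$ gives the exact identity

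$$\mathcal L\,\sigma(f_n)=\sigma(\Xi u_n)-\frac1{2N}\iint u_n[x,y]\,d\sigma\,d\sigma+\Big(\frac12-\frac1\beta\Big)\Big(\int u_n'\phi_0+\frac{\sigma(u_n')}N\Big). \tag{3.1}$$

All its kernels are smooth at the turning points. Define

$$\xi_n=\sqrt\beta\,\Big[\sigma(f_n)+\frac1{\lambda_n}\Big(\frac12-\frac1\beta\Big)\int u_n'\phi_0\Big],\qquad \mathbf u_n=Q\xi_n=\frac1{\sqrt N}\sum_iu_n(x_i)\psi_i^\dagger|0\rangle .$$

We also regard $\mathbf u_n$ as a vector in $\mathbb R^N$. In this chapter $O(1/N)$ refers to every $L^q(P)$ norm with $q<\infty$.

By (F3) and the uniform boundedness principle, $\|\sigma(h)\|_q\le C\|h\|_{C^k}$ for some $k$ and all smooth $h$ supported in a given compact set. Fourier expansion then bounds all moments of $\iint h\,d\sigma\,d\sigma$ and of $\sup_x|\int h(x,y)\,d\sigma(y)|$, for any $h\in C_c^\infty(\mathbb R^2)$.

Configurations with a particle away from $[a,b]$ have exponentially small probability, and on them (3.1) and its gradient are bounded by a power of $N$. On the other configurations, $\sigma(\Xi u_n)=\lambda_n\sigma(f_n)$ and the kernels may be cut off. We apply the moment bounds to (3.1) and its gradient, and use $HQ=Q\mathcal L$. The result is

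$$\mathcal L\xi_n=\lambda_n\xi_n+O(1/N),\qquad H\mathbf u_n=\lambda_n\mathbf u_n+O(1/N),$$

$$\hbar\,\nabla\xi_m\cdot\nabla\xi_n=\mathbf u_m\cdot\mathbf u_n=\delta_{mn}+O(1/N). \tag{3.2}$$

Let $g$ be a polynomial in finitely many $\xi_n$. For a finite set $S$, let $\mathbf u_S$ be the exterior product of the $\mathbf u_n$ with $n\in S$. The operator $\hat A$ is a derivation, while $\mathcal L$ also produces cross terms. Those between fermions vanish, because $\partial_i\mathbf u_m\wedge\partial_i\mathbf u_n\propto(\psi_i^\dagger)^2$. The mixed ones satisfy $\hbar\sum_i\partial_i\xi_m\,\partial_i\mathbf u_n=O(1/N)$. Thus

$$H(g\,\mathbf u_S)=\Big[\sum_n\big(-\partial_{\xi_n}^2+\lambda_n\xi_n\partial_{\xi_n}\big)g+\sum_{n\in S}\lambda_n\,g\Big]\mathbf u_S+O(1/N).$$

Integration by parts in (3.2) gives $\lambda_n\mathbb E[\xi_ng]=\mathbb E[\partial_{\xi_n}g]+O(1/N)$. The joint moments of the $\xi_n$ therefore tend to those of independent centred Gaussians with variances $1/\lambda_n$.

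Take for $g$ the products of normalised Hermite polynomials in $\sqrt{\lambda_n}\,\xi_n$. We obtain states $\Psi_\alpha=g\,\mathbf u_S$, one for each energy $E_\alpha$ in (2.8), with

$$\|(H-E_\alpha)\Psi_\alpha\|\le C_\alpha/N,\qquad \langle\Psi_\alpha,\Psi_{\alpha'}\rangle\to\delta_{\alpha\alpha'}. \tag{3.3}$$

By the spectral theorem, $H$ has spectrum within $C/N$ of each Fock level, with at least the Fock multiplicity. It remains to show that there is nothing else.

## 4. LOCALISATION NEAR THE VACUUM

### 4.1 Motivation

An unwanted state could live near a second classical vacuum. It could also have one eigenvalue away from the cut, which the limiting density would not detect. Estimates such as (F2) and (F3) exclude neither possibility, since an excited state may concentrate where $P$ is very small.

Let "dist" be the bounded Lipschitz metric for weak convergence, and put

$$\mathcal G_\delta=\{x:\ \mathrm{dist}(\nu,\phi_0)\le\delta,\ \text{all }x_i\in[a-\delta,b+\delta]\}.$$

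For any $\delta,\epsilon>0$ and all large $N$, we shall construct a smooth symmetric function $\Phi$ with

$$\mathcal L\Phi\ge1_{\mathcal G_\delta^c}-\epsilon,\qquad |\Phi|+|\nabla\Phi|\le C, \tag{4.1}$$

where $C$ is independent of $N$.

To see its use, multiply by $|\omega|^2$ for a normalised $p$-fermion state and integrate by parts. By (2.1) and (2.2),

$$\int_{\mathcal G_\delta^c}|\omega|^2dP\le\epsilon+2C\sqrt{\hbar\,(\mathcal E(\omega)+pK)}. \tag{4.2}$$

States of bounded energy will thus concentrate on every $\mathcal G_\delta$.

### 4.2 Uniqueness of the classical vacuum

Let $\rho\in L^3$ be a probability density with $\int v^2\rho<\infty$. The identity $\int\rho\tilde\rho^2=\frac{\pi^2}3\int\rho^3$ of collective field theory holds on $L^3$. It gives

$$J(\rho)\equiv\frac{\pi^2}3\int\rho^3+\int v^2\rho-\iint v[x,y]\,\rho\rho=\int\rho\,(v-\tilde\rho)^2\ge0. \tag{4.3}$$

We claim that $J(\rho)=0$ only for $\rho=\phi_0$.

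If $J(\rho)=0$, then $\rho\tilde\rho=\rho v$. The Stieltjes transform $G$ of $\rho$ satisfies

$$G(z)^2=2\int\frac{\rho\tilde\rho\,dy}{z-y}=2v(z)G(z)-2\int v[z,y]\,\rho(y)\,dy .$$

Hence $R=(v-G)^2$ is a real polynomial, and $\pi\rho=\sqrt{\max(-R,0)}$. So $\rho$ is Hölder continuous with compact support, and $\tilde\rho=v$ wherever $\rho>0$.

Suppose that $\rho\ne\phi_0$, and consider

$$\Theta(z)=-\int\log|z-y|\,(\rho-\phi_0)(y)\,dy .$$

This function is harmonic off the two supports, including at infinity, where it vanishes. It is not identically zero, so it has a positive maximum, attained on the real axis. Its derivative into the upper half plane is $-\pi(\rho-\phi_0)$. By Hopf's lemma, $\rho>\phi_0$ at every maximum point.

Near such a point $\rho>0$, so along the real axis $\Theta'=\tilde\phi_0-v=-\zeta'$. Stability gives $\zeta'\neq0$ off $[a,b]$, so the maximum point lies in $[a,b]$. Since $\zeta'=0$ on $[a,b]$, the set of maximum points is both open and closed in that interval. Therefore $\rho>\phi_0$ on all of $[a,b]$. This contradicts $\int\rho=1$ and proves the claim.

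### 4.3 The density

For $0<t\le1$ let $\rho_t$ be the convolution of $\nu$ with $t/\pi(x^2+t^2)$. Define

$$F=C_0+\int w\,d\nu-\frac14\iint\log\big((x-y)^2+4t^2\big)\,d\nu\,d\nu,\qquad Y=1+m_{2d}+\int\rho_t^3 .$$

The last term of $F$ equals $-\frac12\iint\log|x-y|\,\rho_t\rho_t$, which is at most $C\|\rho_t\|_3$. For large $C_0$ we therefore have

$$1+c\,m_{d+1}\le F\le C\,Y^{(d+1)/2d}, \tag{4.4}$$

with constants independent of $t$ and $N$.

We have $\partial_iF=u(x_i)/N$, where $u=v-k*\nu$ and $k(x)=x/(x^2+4t^2)$. As in (3.1),

$$\mathcal LF=\int uv\,d\nu-\frac12\iint u[x,y]\,d\nu\,d\nu+O_t(Y/N).$$

Now let $G$ be the Stieltjes transform of $\nu$. The cubic term is

$$\frac12\iint(k*\nu)[x,y]\,d\nu\,d\nu=-\frac12\,\mathrm{Re}\int G(y+2it)^2d\nu(y)=\frac{\pi^2}3\int\rho_t^3 .$$

The first equality follows from $k(x)=\mathrm{Re}\,(x-2it)^{-1}$. For the second, write $2\pi i\rho_t=G_--G_+$ with $G_\pm(x)=G(x\pm it)$. Residues give $\int G_\pm^3=0$ and $\int G_-G_+^2=2\pi i\int G(y+2it)^2d\nu(y)$.

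The mixed term is

$$\int v\,(k*\nu)\,d\nu=\frac12\iint v[x,y]\Big(1-\frac{4t^2}{(x-y)^2+4t^2}\Big)d\nu\,d\nu\le\frac12\iint v[x,y]\,d\nu\,d\nu+\pi Kt\int\rho_t^2 .$$

Since $\int\rho_t^2\le Y$, we arrive at

$$\mathcal LF\ge J_t-\Big(\pi Kt+\frac{C_t}N\Big)Y,\qquad J_t=\frac{\pi^2}3\int\rho_t^3+\int v^2d\nu-\iint v[x,y]\,d\nu\,d\nu . \tag{4.5}$$

Put $\Phi_0=\chi(F)$ with $\chi(s)=-s^{-1/(d+1)}$. This function is bounded. So is its gradient, because $|\nabla F|\le\int|u|\,d\nu\le C_tF$. Concavity gives $\mathcal L\Phi_0\ge\chi'(F)\,\mathcal LF$, and (4.4) gives $cY^{-(d+2)/2d}\le\chi'(F)\le1$. In what follows we choose first $t$ small and then $N$ large.

Since $|v[x,y]|\le C(1+|x|^{d-1}+|y|^{d-1})$, we have $J_t\ge cY-C$. There is thus a constant $Y_0$, depending only on $v$, such that $Y>Y_0$ implies

$$\mathcal L\Phi_0\ge c\,Y^{(d-2)/2d}\ge c'(1+m_{d-2}).$$

For $Y\le Y_0$ we use compactness. Any sequence of such measures with $t\to0$ has a subsequence along which $\nu$ and $\rho_t$ converge weakly to one density $\rho\in L^3$. The first two terms of $J_t$ are lower semicontinuous, and the third converges because $m_{2d}$ is bounded. Hence $\liminf J_t\ge J(\rho)$.

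By section 4.2, it follows that $J_t\ge-o(1)$ uniformly as $t\to0$. Also, $J_t$ is bounded below by a positive constant outside any given neighbourhood of $\phi_0$, and this constant does not depend on the small parameter $t$.

Define

$$\mathcal U=\{x:\ \mathrm{dist}(\nu,\phi_0)\le\delta',\ m_{2d}\le Y_0\}.$$

We have shown that, for any $\delta',\epsilon'>0$, a constant multiple $\Phi_1$ of $\Phi_0$ satisfies

$$\mathcal L\Phi_1\ge(1+m_{d-2})\,1_{\mathcal U^c}-\epsilon' \tag{4.6}$$

for a suitable $t$ and all large $N$.

### 4.4 The turning points

To control individual particles we use the barrier of [14]. For $\alpha>0$ let $z_\alpha>\max_i x_i$ solve

$$\frac1N\sum_iy_i=\alpha,\qquad y_i=\frac1{z_\alpha-x_i}.$$

This defines a smooth symmetric function of $x$. Put $s_k=\sum_iy_i^k$, so that $s_2\ge N\alpha^2$. Implicit differentiation gives

$$\partial_iz_\alpha=q_i\equiv\frac{y_i^2}{s_2},\qquad \Delta z_\alpha=\frac2{s_2}\sum_{i,j}y_j^3(q_i-\delta_{ij})^2\le4\max_iy_i .$$

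The weights $q_i$ sum to one, so $|\nabla z_\alpha|\le1$. Since $y_i-y_j=(x_i-x_j)y_iy_j$,

$$\sum_{i<j}\frac{q_i-q_j}{x_i-x_j}=\frac{s_1s_2-s_3}{s_2}\le N\alpha .$$

Therefore

$$\mathcal Lz_\alpha\ge\sum_iq_iv(x_i)-\alpha-\frac4{\beta}\,\frac{\max_iy_i}N. \tag{4.7}$$

We draw three consequences.

*First*, whenever $z_\alpha\ge b$,

$$\mathcal Lz_\alpha\ge-C_\alpha(1+m_{d-2}). \tag{4.8}$$

Indeed $y_i\le N\alpha$, the function $v$ is bounded below on $[b-1,\infty)$, and $q_i\le1/N\alpha^2(b-x_i)^2$ when $x_i<b-1$.

*Second*, take $\alpha=1$. The particles in $[z_1-2,z_1]$ carry weight at least $3/4$. On $\mathcal U$ this gives, for large $z_1$, the bound $\mathcal Lz_1\ge\frac34\min_{[z_1-2,z_1]}v-C$. Hence $\mathcal Lz_1\ge z_1^2$ whenever $z_1\ge B$, for some $B>b$ independent of $\delta'$.

*Third*, let $x_*>b$. Stability means that $v(x_*)>G_0(x_*)$. We can therefore choose $\alpha$, a constant $c>0$, and a compact interval $I\subset(b,\infty)$ with $x_*$ in its interior, such that on $I$

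$$\alpha>G_0,\qquad v-\alpha-\frac4\beta(\alpha-G_0)\ge2c .$$

We claim that $\mathcal Lz_\alpha\ge c$ on $\mathcal U\cap\{z_\alpha\in I\}$ when $\delta'$ is small and $N$ is large.

It suffices to consider sequences with $\nu\to\phi_0$, $m_{2d}\le Y_0$ and $z_\alpha\to z\in I$. Fix $0<\ell<z-b$. The particles to the left of $z-\ell$ contribute $G_0(z)+o(1)$ to $s_1/N$. The other $o(N)$ particles contribute $\alpha-G_0(z)+o(1)$, which is positive. Thus $\max y_i/N\le\alpha-G_0(z)+o(1)$, and $s_2/N\to\infty$ by the Cauchy–Schwarz inequality. It follows that

$$\sum_{x_i<z-\ell}q_i\big(1+|v(x_i)|\big)\le\frac{CN}{\ell^2s_2}\to0 .$$

As $\ell$ is arbitrary, $\sum q_iv(x_i)\to v(z)$, and (4.7) proves the claim.

Note also that if $\nu\to\phi_0$ and $\max x_i\to z\in I$, then $z_\alpha\to z$. This holds because $G(z+\ell)\to G_0(z+\ell)<\alpha$ for every $\ell>0$.

Now cover $[b+\delta,B+1]$ by the interiors of finitely many such intervals $I_k$, with parameters $\alpha_k$ and a common $c$. Choose smooth bounded nondecreasing functions $\chi_k$ and $\chi_\infty$ with the following properties. Each $\chi_k'$ is supported in $I_k$, and $\sum_k\chi_k'\ge2/c$ on $[b+\delta,B+1]$. The derivative $\chi_\infty'$ vanishes below $B$ and equals $z^{-2}$ above $B+1$. Set

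$$\Phi_+=\sum_k\chi_k(z_{\alpha_k})+\chi_\infty(z_1).$$

For each term, $\mathcal L\chi(z_\alpha)=\chi'(z_\alpha)\,\mathcal Lz_\alpha+O(1/N)$. For small $\delta'\le\delta$, the three estimates give

$$\mathcal L\Phi_+\ge1_{\{\max x_i>b+\delta\}}-O(1/N)\ \text{ on }\mathcal U,\qquad \mathcal L\Phi_+\ge-C(1+m_{d-2})\ \text{ everywhere}.$$

Construct $\Phi_-$ in the same way at the left turning point. By (4.6) with small $\epsilon'$, the function $\Phi=\Phi_++\Phi_-+(2C+1)\Phi_1$ satisfies (4.1). This completes the proof of the localisation estimate (4.2).

## 5. THE EXACT SPECTRUM

### 5.1 The fermion mass matrix

We need two properties of $A$ near the vacuum. The first is positivity: for small $\delta$,

$$A\ge c_0\equiv\tfrac12\min_{[a,b]}M\qquad\text{on }\mathcal G_\delta. \tag{5.1}$$

To prove it, replace $(x_i-x_j)^2$ by $(x_i-x_j)^2+t^2$ in (2.1). This gives a symmetric matrix $A^t\le A$ with negative off-diagonal entries. For any positive vector $u$, such a matrix satisfies $A^t\ge\min_i(A^tu)_i/u_i$. We take $u=1/M$, evaluated at the particles, so that

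$$(A^tu)_i=v'(x_i)u(x_i)+\int\frac{u(x_i)-u(y)}{(x_i-y)^2+t^2}\,d\nu(y).$$

With $\phi_0$ in place of $\nu$, this expression tends to $\mathcal Au=1$ as $t\to0$, by (2.4) and (2.6). The convergence is uniform on $[a,b]$ because $\phi_0$ is Hölder continuous. Choosing first $t$ and then $\delta$ small proves (5.1).

Together with (2.2) and (4.2), this shows that normalised $p$-fermion states of bounded energy obey

$$\mathcal E(\omega)\ge\hbar\|\nabla\omega\|^2+pc_0-o(1). \tag{5.2}$$

For large $N$ and $g\in\mathrm{Dom}\,\mathcal L$, we then have $\|\mathcal Lg\|^2=\mathcal E(Qg)\ge\frac12c_0\langle g,\mathcal Lg\rangle$. Hence $\gamma_N\ge c_0/2$.

The second property is that high modes are expensive. Let $\Pi_m$ project $\mathbb R^N$ on the span of $\mathbf u_1,\dots,\mathbf u_m$, and let $\Gamma$ be their Gram matrix. For each $\epsilon>0$ there are $m$ and $\delta$ such that, on $\mathcal G_\delta$,

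$$1-\Pi_m\le\epsilon\,(A+K+1),\qquad \|\Gamma-1\|\le\epsilon. \tag{5.3}$$

To see this, divide $[a,b]$ into intervals of length $\ell$, and extend the two outer ones by $\ell$. By (2.3), each has $\phi_0$-mass at least $c\,\ell^{3/2}$. For small $\delta$, the intervals contain all the particles and each contains at least $\frac12cN\ell^{3/2}$ of them.

Let $\bar y$ be obtained from $y\in\mathbb R^N$ by averaging within each interval. Keeping in (2.1) only the pairs that share an interval, we get

$$y\cdot(A+K)y\ge\frac c8\,\ell^{-1/2}\,|y-\bar y|^2 .$$

Fix $\ell$ so that this coefficient exceeds $2/\epsilon$. The step functions on the partition form a finite-dimensional space. For large $m$, they are approximated in $L^2(\phi_0)$ by combinations of $u_1,\dots,u_m$ with uniformly small relative error. For small $\delta$ the same holds in $L^2(\nu)$, and also $\|\Gamma-1\|\le\epsilon$. We may thus arrange that $|(1-\Pi_m)\bar y|^2\le\frac\epsilon2|y|^2$. Now (5.3) follows from $|(1-\Pi_m)y|^2\le2|y-\bar y|^2+2|(1-\Pi_m)\bar y|^2$.

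### 5.2 Completeness

Call a norm-bounded sequence of states $\omega_N$, defined along some sequence $N\to\infty$, **hidden** if $\langle\omega_N,\Psi_\alpha\rangle\to0$ for every $\alpha$. Let $e_p\in[0,\infty]$ be the infimum of $\liminf\mathcal E(\omega_N)$ over normalised hidden sequences with $p$ fermions. We shall prove

$$e_1\le e_0,\qquad e_p\ge e_0+pc_0. \tag{5.4}$$

These two inequalities force $e_p=\infty$ for all $p$.

The first is a consequence of supersymmetry. Let $f$ be a hidden bosonic sequence of bounded energy. Its mean tends to zero and may be subtracted. By the gap and (3.3), $g=\mathcal L^{-1/2}f$ is also bounded and hidden. The state $Qg$ has the same norm and energy as $f$. It is hidden too, since for every polynomial $h(\xi)$ equation (3.2) gives

$$Q^\dagger(h\,\mathbf u_n)=h\,\mathcal L\xi_n-\hbar\nabla h\cdot\nabla\xi_n=\lambda_n\xi_nh-\partial_{\xi_n}h+O(1/N).$$

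For the second inequality we remove the fermions from a hidden state. Let $\omega$ be a normalised hidden $p$-fermion sequence of bounded energy. Fix a small $\epsilon$, and take $m,\delta$ from (5.3). Let $0\le\kappa\le1$ be a smooth function of $\Gamma$, equal to one when $\|\Gamma-1\|\le\epsilon$ and to zero when $\|\Gamma-1\|\ge2\epsilon$. Using the pointwise scalar product, define the symmetric functions

$$g_S=\kappa\;\mathbf u_S\cdot\omega,\qquad S\subset\{1,\dots,m\},\quad|S|=p .$$

By (4.2), $\|(1-\kappa)\omega\|\to0$. Hence $\langle g_S,h(\xi)\rangle=\langle\omega,h\,\mathbf u_S\rangle+o(1)$, and each $g_S$ is hidden.

On $\mathcal G_\delta$, (5.3) bounds the number of fermions outside the range of $\Pi_m$ by $\epsilon(\hat A+p(K+1))$. The operator in brackets is positive everywhere and has bounded expectation. Using (4.2) again, we obtain

$$\sum_S\|g_S\|^2\ge1-C\epsilon-o(1),$$

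where $C$ depends only on $p$, $K$ and the energy bound.

The gradients of $\kappa$ and $\mathbf u_S$ are bounded uniformly in $N$, while $\hbar\to0$. Also $\sum_S(\mathbf u_S\cdot\omega')^2\le\|\Gamma\|^p|\omega'|^2$ for any $p$-vector $\omega'$. By (5.2),

$$\sum_S\mathcal E(g_S)\le(1+2\epsilon)^p\,\hbar\|\nabla\omega\|^2+o(1)\le(1+2\epsilon)^p\big(\mathcal E(\omega)-pc_0\big)+o(1).$$

On the other hand, $\mathcal E(g_S)\ge e\|g_S\|^2-o(1)$ for every finite $e\le e_0$. Letting $N\to\infty$ and then $\epsilon\to0$ proves (5.4).

We can now count states. Fix $p$ and an energy $E$ that is not a Fock level. Suppose that, for infinitely many $N$, the dimension of the spectral subspace of $[0,E]$ exceeds the number of Fock states below $E$. Choose in it a unit vector orthogonal to all $\Psi_\alpha$ with $E_\alpha<E$. By (3.3), its overlap with each remaining $\Psi_\alpha$ tends to zero. It is therefore hidden and has energy at most $E$, which is impossible.

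The spectrum found in chapter 3 thus exhausts $[0,E]$ for large $N$. This proves (A).

### 5.3 The logarithmic Sobolev inequality

Because $\Phi$ is bounded, it also controls the relaxation of entropy. We use the coupling method for variable curvature; compare [20].

On the convex chamber $x_1\le\dots\le x_N$, the equation

$$dX=-\nabla U(X)\,dt+\sqrt{2\hbar}\,dB$$

has a unique strong solution for every $\beta>0$ and every starting point, and it spends zero time at collisions [19]. A polynomial drift is covered by stopping, since $-\mathcal L|x|^2$ is bounded above. By uniqueness, this process is the diffusion associated with the bosonic Dirichlet form (2.2), and its semigroup is $e^{-t\mathcal L}$.

Take $\delta$ so small that (5.1) holds on $\mathcal G_{2\delta}$. Choose a continuous function $\varrho$ with values in $[-K,c_0]$, equal to $c_0$ on $\mathcal G_\delta$ and to $-K$ off $\mathcal G_{2\delta}$. Then $A\ge\varrho$ everywhere.

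Put $V=e^{s\Phi}$ with $s=2(K+c_0)$. For small $\epsilon$ and large $N$, (4.1) gives

$$\frac{\mathcal LV}V+2\varrho=s\,\mathcal L\Phi-s^2\hbar|\nabla\Phi|^2+2\varrho\ge c_0 .$$

By Itô's formula, $V(X_t)\exp\big(c_0t-2\int_0^t\varrho(X)\big)$ is a supermartingale. Since $V$ and $1/V$ are bounded,

$$\mathbb E_x\exp\Big(-2\int_0^t\varrho(X)\Big)\le Ce^{-c_0t}, \tag{5.5}$$

uniformly in $x$ and $N$.

Two solutions $X,X'$ driven by the same noise satisfy $\frac d{dt}|X-X'|\le-(\min\varrho)\,|X-X'|$, where the minimum is over the segment joining them. Let $h$ be smooth, symmetric, positive and constant outside a compact set, and put $h_t=e^{-t\mathcal L}h$. Letting the two starting points merge gives, almost everywhere,

$$|\nabla h_t|(x)\le\mathbb E_x\Big[e^{-\int_0^t\varrho(X)}\,|\nabla h|(X_t)\Big].$$

The Cauchy–Schwarz inequality now yields

$$\frac{|\nabla h_t|^2}{h_t}(x)\le\mathbb E_x\Big[e^{-2\int_0^t\varrho(X)}\,\frac{|\nabla h|^2}h(X_t)\Big].$$

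We integrate over $P$, reverse time, and apply (5.5):

$$\int\frac{|\nabla h_t|^2}{h_t}\,dP\le Ce^{-c_0t}\int\frac{|\nabla h|^2}h\,dP .$$

If $\int h\,dP=1$, then $\int h\log h\,dP$ equals $\hbar$ times the time integral of the left side. Setting $h=f^2$ and approximating proves (B).

## 6. GENERAL POTENTIAL

We now drop the assumption of stability and prove (C). There are three ways in which stability can fail.

### 6.1 A barrier

Suppose that the support is disconnected, or that it is an interval and $M$ takes negative values. By (F1) and (2.3), there are points $x_-<x_+$, one of them in the support, and a compact interval $I_0$ between them with

$$\min_{I_0}\zeta>\max\big(\zeta(x_-),\zeta(x_+)\big).$$

(In a gap of the support $\zeta$ cannot vanish identically, since $v-G_0$ is a nonzero analytic function.)

Given $x_2,\dots,x_N$, the density of $x_1$ is proportional to $e^{-\beta Nw(x)}\prod_{j>1}|x-x_j|^\beta$. Suppose that the empirical measure of these other particles tends to $\phi_0$ with bounded second moment. Then, for every interval $I$ of positive length,

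$$\frac1{\beta N}\log P(x_1\in I\mid x_2,\dots,x_N)\to-\inf_I\zeta. \tag{6.1}$$

For the upper bound on the unnormalised integral, replace $\log|x-y|$ by $\log|x-y+it|$ and let $t\to0$ after $N\to\infty$. The growth of $w$ controls the tails. For the lower bound, apply Jensen's inequality on a short subinterval. The case $I=\mathbb R$ fixes the normalisation. By (F2), (6.1) holds to any prescribed accuracy outside an event of probability $O(e^{-cN^2})$.

Let $g$ be a smooth step from $0$ to $1$ with $g'$ supported in $I_0$, and put $f=\sum_ig(x_i)$. Then

$$\mathcal E(f)\le e^{-\beta N(\min_{I_0}\zeta-o(1))}.$$

The variance of $f$ is at least the mean conditional variance of $g(x_1)$. That conditional variance is at least the product of the conditional probabilities of $g=0$ and $g=1$. Hence

$$\mathrm{Var}\,f\ge e^{-\beta N(\zeta(x_-)+\zeta(x_+)+o(1))}.$$

One of $\zeta(x_\pm)$ is zero, so $\gamma_N\le\mathcal E(f)/\mathrm{Var}\,f\le e^{-cN}$.

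### 6.2 A zero on the cut

In the two remaining cases the support is an interval and $M\ge0$ has a real zero $x_0$, which must be of even order. Suppose first that $x_0\in[a,b]$.

Let $u$ be smooth and compactly supported in $\{\phi_0>0\}$, and put $f=\sum_ig(x_i)$ with $g'=u$. By (2.2), (F2) and (2.5),

$$\gamma_N\le\frac{\|\mathcal Lf\|^2}{\mathcal E(f)}=\frac{\mathcal E(Qf)}{\|Qf\|^2}\ \longrightarrow\ \frac{\int v'u^2\phi_0+\frac12\iint u[x,y]^2\phi_0\phi_0}{\int u^2\phi_0}=\frac{\int\eta\,|\partial_\theta|\eta}{\int\eta^2/M}.$$

Take for $\eta$ a bump of height one and width $\ell$, at distance $\ell$ from the angle of $x_0$. The numerator is at most $\|\eta\|_2\|\eta'\|_2=O(1)$. On the bump $M=O(\ell^2)$, so the denominator is at least $c/\ell$. As $\ell$ is arbitrary, $\gamma_N\to0$.

### 6.3 A zero off the cut

Finally, let $M>0$ on $[a,b]$ and let $x_0$ lie outside. Then (F3) applies. On the window $|x-x_0|\le N^{-1/3}$, equation (2.3) gives $\zeta(x)=\zeta(x_0)+O(1/N)$.

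The density of $x_1$ can be written in terms of the model with $N-1$ particles:

$$p_N(x)=C_N\,e^{-\beta Nw(x)}\;\mathbb E_{N-1}\exp\Big(\beta\sum_jh_x(x_j)\Big),\qquad h_x(y)=\log|x-y|-w(y).$$

By Taylor's formula there are fixed smooth functions $h^0,h^1,h^2$, each constant outside a compact set, such that for $x$ in the window

$$h_x\le h^0+(x-x_0)\,h^1+(x-x_0)^2h^2+O(1/N),$$

with equality near $[a,b]$. Away from $[a,b]$ one simply takes $h^0$ large enough.

Hölder's inequality and (F3) bound the expectation above by $C\exp\big(\beta(N-1)\int h_x\phi_0\big)$. For a matching lower bound, restrict to the event that all particles are near $[a,b]$ and the three $\sigma(h^k)$ are bounded by a large constant. By (F3) this event has probability at least $1/2$. Thus $p_N$ is proportional to $e^{-\beta N\zeta}$ up to bounded factors, and it varies by only a bounded factor over the window.

Let $g\ge0$ be a bump on $[-1,1]$ and put $f=\sum_ig\big(N^{1/3}(x_i-x_0)\big)$. Since $P(f\ne0)\to0$,

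$$\mathrm{Var}\,f\ge\tfrac12\,\mathbb Ef^2\ge cN^{2/3}p_N(x_0),\qquad \mathcal E(f)\le CN^{1/3}p_N(x_0).$$

Hence $\gamma_N=O(N^{-1/3})$, which completes the proof of (C). In this last case $\lambda_1>0$, so the quadratic collective Hamiltonian predicts a gap that the model does not have.

### 6.4 The quartic case

As an illustration take $v=\frac12(x^3+cx)$, which is the normalisation of [9, 10]. Expanding $v-G_0$ at infinity gives the one-cut solution on $[-r,r]$:

$$M=\tfrac12\Big(x^2+c+\frac{r^2}2\Big),\qquad 3r^4+4cr^2=16 .$$

The vacuum is stable exactly when $c>-2$. The Fock spectrum, the uniform gap and the uniform logarithmic Sobolev inequality therefore hold all the way to the phase transition, and they fail at and beyond it. Uniform convexity covers only $c>0$.

## 7. CONCLUSIONS

For stable vacua we have proved that the quadratic collective field theory of [1] gives the complete large $N$ spectrum of the super-Calogero model, with error $O(1/N)$, at every coupling and fermion number. Its frequencies approach those of a massless field exponentially fast, whatever the degree of the superpotential.

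For every other confining polynomial the gap closes. The criterion involves $M$ on the whole real line, so an expansion that tests only the fluctuations on the cut can miss the failure. The same criterion characterises the uniform Poincaré and logarithmic Sobolev inequalities for polynomial $\beta$-ensembles.

Our results concern fixed levels and a fixed superpotential with a normalisable ground state. They do not cover the cubic Marinari–Parisi superpotential, or double scaling limits in which a zero of $M$ approaches the real axis as $N$ grows. The rescaled spectrum in such a limit is the natural next problem.
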